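\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\sc Proof.}}{\hfill$\square$\medskip}
\numberwithin{equation}{section}

\newcommand{\M}{{\mathcal M}}
\newcommand{\mO}{{\mathcal O}}
\newcommand{\mD}{{\mathcal D}}
\newcommand{\mE}{{\mathcal E}}
\newcommand{\mK}{{\mathcal K}}
\newcommand{\mX}{{\mathcal X}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\Fib}{\operatorname{Fib}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

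\title{Fibrewise localization without the cube theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for an arbitrary
localization of a pointed model category to admit a fibrewise
version. Our only hypothesis is that homotopy fibres commute with
geometric realizations. This covers spaces, groups, and algebras over
operads, whether or not Mather's cube theorem holds. The cube theorem
cannot replace this hypothesis, even for a nullification which
preserves products. We also answer, in the negative, a question of
Chataur and Scherer about the join axiom.
\end{abstract}

\section*{Introduction}
A localization functor $L$ seldom preserves fibrations. The usual
substitute is a fibrewise version of $L$, which turns a fibration
$F\to E\to B$ into a natural diagram
\begin{equation}\tag{$*$}
\vcenter{\xymatrix{
F \ar[r]\ar[d]_{\eta} & E \ar[r]\ar[d] & B \ar@{=}[d]\\
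LF \ar[r] & \bar E \ar[r] & B}}
\end{equation}
where the second row is a fibration and $E\to\bar E$ is an
$L$-equivalence. Such constructions are due to May \cite{May} and
Dror Farjoun \cite{DF} for spaces, and to Casacuberta and
Descheemaeker \cite{CD} for groups. For $\infty$-topoi see
\cite{RSS,Ver}. They do not always exist, as Monjon, Scherer and
Sterck showed for crossed modules \cite{MSS}. Gran and Scherer
\cite{GS} have an existence criterion in homological categories, for
localizations whose coaugmentations are normal epimorphisms.

Chataur and Scherer \cite{CS03} studied the problem in pointed, left
proper, cellular model categories satisfying the \emph{cube axiom},
that is, the conclusion of Mather's cube theorem \cite{Mat}. Their main
theorem asserts that a nullification $P_A$ then has a fibrewise
version exactly when it preserves finite products, and exactly when
it satisfies the \emph{join axiom}: $P_A(X*A)\simeq *$ for all $X$.
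They ask whether the cube and join axioms suffice for general
localizations. As we recall it, the published version \cite{CS06} adds
a \emph{ladder axiom} on telescopes, and constructs under the cube and
ladder axioms a fibrewise version of any localization which preserves
products. We claim no novelty for that implication. We have not been
able to check the published text, so our numbered references and our
corrections concern the preprint \cite{CS03}.

\medskip

We replace the cube and ladder axioms by one weaker condition, the
\emph{realization axiom}: over a fixed base, homotopy fibres commute
with geometric realizations. It holds in every pointed variety of
algebras, discrete or simplicial, and for algebras over operads. Given
$E\to B$, we map $E\vee U$ to $B$ trivially on $U$, and we write
$B\flat U$ for the fibre of $B\vee U\to B$.

\medskip

\noindent{\bf Theorems \ref{main} and \ref{criteria}}\,
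{\it Let $\M$ be a pointed model category satisfying the realization
axiom. A localization $L$ admits a fibrewise version if and only if,
for every $E\to B$, the functor $U\mapsto\Fib(E\vee U\to B)$ preserves
$L$-equivalences. This condition is equivalent to the following ones.
\begin{itemize}
\item[(a)] If the cube axiom holds: all functors $\Omega B\times-$
preserve $L$-equi\-va\-lences.
\item[(b)] If fibres detect equivalences: $L$ preserves finite products.
\item[(c)] If the split five lemma holds: all functors $B\flat-$
preserve $L$-equi\-va\-lences.
\end{itemize}}

The fibration $\bar E\to B$ is obtained from a single bar
construction, so neither $L$ nor $\M$ has to satisfy a smallness
condition. One would like to have the product criterion under the cube
axiom alone, as stated in \cite{CS03}. This is impossible.

\medskip

\noindent{\bf Theorem \ref{tate}}\,
{\it There is a pointed, left proper, cellular model category in which
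the cube axiom holds and fibres detect equivalences, with a
nullification which preserves finite products but has no fibrewise
version.}

\medskip

In fact, in case (b), the realization axiom is itself equivalent to
the existence of one particular fibrewise localization
(Proposition~\ref{optimal}). The four conditions of
\cite[Theorem~3.5]{CS03} do become equivalent if one also assumes the
ladder axiom and that fibres detect equivalences
(Theorem~\ref{join}). Even then the question about general
localizations has a negative answer.

\medskip

\noindent{\bf Theorem \ref{question}}\,
{\it The category of $\Z$-graded differential Lie algebras over $\Q$
has a localization $L_f$ with no fibrewise version, although $X*g$ is
an equivalence for every object $X$ and every $L_f$-equivalence $g$.}

\medskip

The last section treats the example which motivated \cite{CS03},
algebras over an operad. There the cube axiom can fail. We obtain a
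criterion for the existence of the fibrewise plus-construction, which
is satisfied by Lie, associative and commutative algebras, but not by
algebras over every operad.

\section{The realization axiom}
We work in a pointed $\infty$-category $\M$ with finite limits and
small colimits, for instance the one underlying a pointed model
category. Thus limits, colimits and fibres are homotopy limits,
colimits and fibres, and every map may be regarded as a fibration. Our
counterexamples will be pointed presentable $\infty$-categories. Each
of these is modelled by a left Bousfield localization of the
projective model structure on a category of pointed simplicial
presheaves (\cite{Dug}, \cite[A.3.7.6]{HTT}). Such a model category is
pointed, left proper and cellular \cite[Theorem~4.1.1]{Hir}, as
required in \cite{CS03}.

For each object $B$, the fibre functor $\Fib\colon\M/B\to\M$ has a
left adjoint $i$, which equips an object with the trivial map to $B$.
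We have $\Fib(iU)\simeq\Omega B\times U$, and $E\vee U$ is the
coproduct of $E$ and $iU$ in $\M/B$. A \emph{telescope} is a colimit
indexed by a limit ordinal, and $|X_\bullet|$ is the colimit, or
\emph{realization}, of a simplicial object.

\begin{definition}
{\rm The category $\M$ satisfies the \emph{realization axiom} if
$\Fib\colon\M/B\to\M$ preserves realizations for every $B$, and the
\emph{ladder axiom} if these functors preserve telescopes. It
satisfies the \emph{cube axiom} if every pull-back of a push-out
square, along a map to its last vertex, is a push-out square.

We say that \emph{fibres detect equivalences} if a map in $\M/B$ which
is an equivalence on fibres is an equivalence. The \emph{split five
lemma} is the same statement for objects of $\M/B$ equipped with a
section, and maps which respect the sections.}
\end{definition}

The cube axiom implies that $\Fib$ and $X\times-$ preserve push-outs
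\cite[1.3 and 1.4]{CS03}.

\begin{proposition}\label{cubeladder}
The cube and ladder axioms imply the realization axiom.
\end{proposition}

\begin{proof}
A realization is the countable telescope of the colimits over
$\Delta_{\le n}^{op}$. The poset of non-empty subsets of $[n]$ is
coinitial in $\Delta_{\le n}$ \cite[Lemma~1.2.4.17]{HA}. Hence each of
these is the colimit of a punctured cube, which is an iterated
push-out.
\end{proof}

\begin{example}\label{examples}
{\rm All three axioms hold in stable categories, in pointed spaces,
and in pointed sets. The realization and ladder axioms pass to any
category with a conservative functor to a product of these which
preserves fibres, realizations and telescopes. Forgetful functors
therefore give both axioms in the following cases:
\begin{itemize}
\item any pointed finitary variety of algebras, discrete or simplicial;
\item $\Z$-graded or $\mathbb N$-graded algebras over a differential
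graded operad $\mO$ in characteristic zero, with $\mO(0)=0$;
\item algebras over an operad in spectra, with $\mO(0)=0$.
\end{itemize}
Fibres detect equivalences in the $\Z$-graded and spectral cases. The
split five lemma holds whenever the algebras have an underlying group.
The cube axiom fails for groups \cite[Example~1.2]{CS03} and for some
operads (Example~\ref{magma}).}
\end{example}

The realization axiom will be used mainly through the following
standard facts about bar constructions.

\begin{lemma}\label{bar}
Let $r\colon\mE\to\mD$ be a functor with a left adjoint $\ell$. Assume
that $\mE$ has realizations and that $r$ preserves them.
\begin{itemize}
\item[(a)] For every $E\in\mE$, the natural augmentation
$|(\ell r)^{\bullet+1}E|\to E$ becomes an equivalence after applying $r$.
\item[(b)] If $\mD$ has a terminal object $1$, then $1\simeq r\bar E$
for some $\bar E\in\mE$.
\end{itemize}
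\end{lemma}

\begin{proof}
In (a), the augmented simplicial object splits after applying $r$. For
(b), the forgetful functor from algebras over the monad $r\ell$ to
$\mD$ creates limits \cite[Corollary~4.2.3.3]{HA}, so $1$ underlies an
algebra. Under our assumptions the comparison functor from $\mE$ to
$r\ell$-algebras has a fully faithful left adjoint
\cite[Lemma~4.7.3.13]{HA}. It is therefore essentially surjective.
Explicitly, $\bar E=|\ell(r\ell)^\bullet 1|$.
\end{proof}

\section{Fibrewise localization}
A \emph{localization} is a reflection $\eta\colon X\to LX$ onto a full
subcategory of \emph{local} objects. The maps inverted by $L$ are the
\emph{$L$-equivalences}. They satisfy two-out-of-three and are closed
under colimits of arrows, hence under cobase change.

\begin{definition}
{\rm A \emph{fibrewise version} of $L$ consists, for each $B$, of a
functor $E\mapsto\bar E$ on $\M/B$ and a natural $L$-equivalence
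$E\to\bar E$ over $B$, such that $\Fib E\to\Fib\bar E$ is a
localization of $\Fib E$.}
\end{definition}

An object of $\M/B$ is \emph{fibrewise local} if its fibre is local. A
map in $\M/B$ is a \emph{fibrewise $L$-equivalence} if it induces an
$L$-equivalence on fibres. It is an \emph{$L_B$-equivalence} if it
induces an equivalence on $\map_B(-,Z)$ for every fibrewise local $Z$.

The $L_B$-equivalences are closed under colimits of arrows and cobase
change. By adjunction they include $ig$ for every $L$-equivalence $g$.
They are all $L$-equivalences, as one sees by mapping to
$Z\times B\to B$ with $Z$ local. The next lemma needs no axiom on $\M$.

\begin{lemma}\label{necessary}
If $L$ admits a fibrewise version, then every $L_B$-equi\-va\-lence is a
fibrewise $L$-equivalence.
\end{lemma}

\begin{proof}
Let $j\colon E\to E'$ be an $L_B$-equivalence, and denote the natural
maps by $e\colon E\to\bar E$ and $e'\colon E'\to\bar E'$. Since
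$\bar E$ is fibrewise local, $e\simeq sj$ for some
$s\colon E'\to\bar E$ over $B$. Then $\bar\jmath sj\simeq e'j$, and so
$\bar\jmath s\simeq e'$ because $\bar E'$ is fibrewise local. The
functor $L\circ\Fib$ thus inverts both $sj$ and $\bar\jmath s$. Hence
it inverts $s$, and then $j$.
\end{proof}

For the converse we observe that $LF$ is an algebra over a suitable
monad, and we realize this algebra as a fibre. The principle that a
localization lifts to the algebras over a monad which preserves local
equivalences is due to Casacuberta, Ravent\'os and Tonks \cite{CRT}.
The push-out $E\amalg_F LF$, which is the first term of our bar
construction, is the step iterated in \cite[F.7]{DF} and \cite{CS03}.

\begin{theorem}\label{main}
Let $\M$ satisfy the realization axiom and let $L$ be any
localization. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $L$ admits a fibrewise version.
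\item[(ii)] For every $E\to B$ and every $L$-equivalence
$g\colon U\to V$, the map $E\vee g\colon E\vee U\to E\vee V$ is a
fibrewise $L$-equivalence over $B$.
\end{itemize}
In that case one can take for $E\to\bar E$ the universal map to a
fibrewise local object, and the diagram $(*)$ is natural in $B$ as well.
\end{theorem}

\begin{proof}
The map $E\vee g$ is an $L_B$-equivalence, so (i) implies (ii) by
Lemma~\ref{necessary}. Assume now (ii), and fix $E\to B$ with fibre $F$.

We first show that, for any $L$-equivalence $g\colon F\to X$, the map
$E\to E\amalg_{iF}iX$ is a fibrewise $L$-equivalence. Naturally in
$X$, this push-out in $\M/B$ is the realization of the two-sided bar
construction
$$[n]\longmapsto E\vee F^{\vee n}\vee X .$$
For $X=F$ we get $E$. Our map is thus the realization of the maps
$(E\vee F^{\vee n})\vee g$. These are fibrewise $L$-equivalences by
(ii), and the realization axiom gives the claim.

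Let $\mD$ be the full subcategory of $F/\M$ consisting of the
$L$-equivalences $F\to X$. Let $\mE$ be the full subcategory of
$E/(\M/B)$ consisting of those maps $E\to E'$ which are both
$L_B$-equivalences and fibrewise $L$-equivalences. The adjunction
between $i$ and $\Fib$ induces an adjunction between $F/\M$ and
$E/(\M/B)$, given by
$$\ell X=E\amalg_{iF}iX,\qquad rE'=\Fib E'.$$
By definition $r$ carries $\mE$ to $\mD$. For $X\in\mD$ the map
$E\to\ell X$ is a cobase change of an $L_B$-equivalence, so $\ell$
carries $\mD$ to $\mE$ by the previous paragraph. Since $\Delta^{op}$
is weakly contractible, realizations under $E$ or under $F$ are
computed in $\M$. By the realization axiom, $\mE$ is closed under
realizations and $r$ preserves them.

The object $\eta\colon F\to LF$ is terminal in $\mD$. Indeed, for
$X\in\mD$, the space of maps $X\to LF$ under $F$ is a fibre of the
equivalence $\map(X,LF)\to\map(F,LF)$. Lemma~\ref{bar}(b) now provides
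an $L_B$-equivalence $E\to\bar E$ which induces $\eta$ on fibres.

The target $\bar E$ is fibrewise local, so $E\to\bar E$ is the
universal map to such an object. Universal maps assemble into a
functor and a natural transformation, and $L_B$-equivalences are
$L$-equivalences. This proves (i). Finally, a map from $E\to B$ to a
fibrewise local $Z\to B'$, covering a given $B\to B'$, is a map over
$B$ to the fibrewise local object $B\times_{B'}Z$. The universal
property therefore holds over varying bases too.
\end{proof}

\section{Products and joins}
Condition (ii) of Theorem~\ref{main} has two extreme cases. For $E=*$
it concerns $\Omega B\times g$, and for $E=B$ it concerns $B\flat g$.
In the usual examples one of them is already sufficient.

\begin{theorem}\label{criteria}
Let $\M$ satisfy the realization axiom and let $L$ be any localization.
\begin{itemize}
\item[(a)] If the cube axiom holds, $L$ admits a fibrewise version if
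and only if $\Omega B\times-$ preserves $L$-equivalences for every $B$.
\item[(b)] If fibres detect equivalences, $L$ admits a fibrewise
version if and only if it preserves finite products.
\item[(c)] If the split five lemma holds, $L$ admits a fibrewise
version if and only if $B\flat-$ preserves $L$-equivalences for every $B$.
\end{itemize}
\end{theorem}

\begin{proof}
The conditions in (a) and (c) are necessary by Theorem~\ref{main}.
Throughout, $g\colon U\to V$ is an $L$-equivalence and $E\to B$ has
fibre $F$.

(a) By the cube axiom, $\Fib(E\vee U)$ is the push-out of
$F\leftarrow\Omega B\to\Omega B\times U$. Hence $\Fib(E\vee g)$ is a
cobase change of $\Omega B\times g$, and Theorem~\ref{main} applies.

(b) Suppose that $L$ has a fibrewise version. The map $X\times g$ is a
fibrewise $L$-equivalence over $X$. So
$\overline{X\times U}\to\overline{X\times V}$ is an equivalence on
fibres, hence an equivalence, and $X\times g$ is an $L$-equivalence.
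It follows that $X\times Y\to LX\times LY$ is an $L$-equivalence with
local target.

Conversely, Lemma~\ref{bar}(a) shows that $E$ is the realization of a
simplicial object in $\M/B$ with terms $iY_n$, where
$Y_n=(\Omega B)^n\times F$. Thus $E\vee U$ is, naturally in $U$, the
realization of the objects $i(Y_n\vee U)$. By the realization axiom,
\begin{equation}\label{resolution}
\Fib(E\vee g)\simeq|\,\Omega B\times(Y_\bullet\vee g)\,| .
\end{equation}
If $L$ preserves finite products, this is an $L$-equivalence.

(c) Let ${\mathcal P}_C$ be the category of objects over $C$ equipped
with a section. The fibre functor ${\mathcal P}_C\to\M$ preserves
realizations and has $C\vee-$ as left adjoint. By Lemma~\ref{bar}(a)
and the split five lemma, every $K\in{\mathcal P}_C$ is naturally the
realization of the objects $C\vee(C\flat-)^n(\Fib K)$. Since
$C\flat-$ preserves $L$-equivalences, every fibrewise $L$-equivalence
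in ${\mathcal P}_C$ is an $L$-equivalence. Now
$$\Fib(E\vee U\to B)\simeq F\times_E(E\vee U)$$
is an object of ${\mathcal P}_F$, with fibre $E\flat U$ over $F$. As
$E\flat g$ is an $L$-equivalence, so is $\Fib(E\vee g)$.
\end{proof}

For groups, $B\flat U$ is the free product of copies of $U$ indexed by
$B$. The condition in (c) then holds for every $L$, and we recover the
theorem of \cite{CD}.

For a localization $L_f$ with respect to a map, it is enough to test
$f$. Recall that the $L_f$-equivalences form the smallest class which
contains $f$ and the equivalences, satisfies two-out-of-three, and is
closed under colimits of arrows. This is \cite[5.5.4.15]{HTT} in the
presentable case, and follows from the construction of $L_f$ in
\cite[Chapter~4]{Hir} in the left proper cellular case.

\begin{corollary}\label{test}
Assume the realization and ladder axioms. Then $L_f$ admits a
fibrewise version if and only if $E\vee f$ is a fibrewise
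$L_f$-equivalence for every $E\to B$. Under the cube axiom, this holds
if and only if all maps $\Omega B\times f$ are $L_f$-equivalences. If
fibres detect equivalences, it holds if and only if all maps
$X\times(Y\vee f)$ are $L_f$-equivalences.
\end{corollary}

\begin{proof}
Consider the maps $g$ such that $E\vee g$ is a fibrewise
$L_f$-equivalence for every $E\to B$. This class contains the
equivalences and satisfies two-out-of-three. It is closed under finite
wedges, since $E\vee g\vee g'$ can be performed in two steps. By the
axioms it is closed under telescopes and realizations. Hence it is
closed under all wedges, and then under all colimits. If it contains
$f$, it therefore contains all $L_f$-equivalences. The other two
claims follow from Theorem~\ref{criteria}, the proof of its part (a),
and (\ref{resolution}).
\end{proof}

\begin{remark}
{\rm In Theorem~\ref{criteria}(a) naturality is automatic: it suffices
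that each fibration separately admits a diagram $(*)$. Indeed, let
$g\colon U\to V$ be an $L$-equivalence. The map $iU\to\overline{iU}$
extends over $iV$, so $u=L(\Omega B\times g)$ has a left inverse. The
same holds for the fold map $\nabla\colon V\amalg_UV\to V$ in place of
$g$. As $\nabla$ has a section, $\Omega B\times\nabla$ is an
$L$-equivalence. By the cube axiom it is the fold map of
$\Omega B\times g$. So $u$ is an epimorphism of local objects with a
left inverse, hence an equivalence.}
\end{remark}

Let $s\M$ be the category of simplicial objects in $\M$. Realization
defines a localization of $s\M$ whose local objects are the constant
ones. It shows that the hypothesis of Theorem~\ref{criteria}(b) is the
natural one.

\begin{proposition}\label{optimal}
Suppose that fibres detect equivalences in $\M$. Then $\M$ satisfies
the realization axiom if and only if the localization
$X_\bullet\mapsto|X_\bullet|$ of $s\M$ admits a fibrewise version.
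\end{proposition}

\begin{proof}
Assume the axiom. The map $|X_\bullet\times Y|\to|X_\bullet|\times Y$
is an equivalence on fibres over $Y$, hence an equivalence. Since
$\Delta^{op}$ is sifted, realization preserves finite products, and
Theorem~\ref{criteria}(b) applies to $s\M$.

Conversely, apply a fibrewise version to $E_\bullet\to B$, with $B$
constant. The fibre of $\bar E_\bullet$ is constant with value
$|\Fib E_\bullet|$. So $\bar E_\bullet$ is constant, and its value is
$|E_\bullet|$. Therefore $|\Fib E_\bullet|\simeq\Fib|E_\bullet|$.
\end{proof}

We turn to joins. The join $X*Y$ is the push-out of
$X\leftarrow X\times Y\to Y$, and $X\wedge Y$ is the cofibre of
$X\vee Y\to X\times Y$. There is a natural equivalence
$X*Y\simeq\Sigma(X\wedge Y)$ \cite[Lemma~2.1]{CS03}. Here is a
corrected form of \cite[Theorem~3.5]{CS03}.

\begin{theorem}\label{join}
Assume the cube and ladder axioms, and that fibres detect
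equivalences. The following are equivalent for a nullification $P_A$:
\begin{itemize}
\item[(i)] $P_A$ admits a fibrewise version.
\item[(ii)] $P_A$ preserves finite products.
\item[(iii)] $X\times A\to X$ is a $P_A$-equivalence for all $X$.
\item[(iv)] $P_A(X*A)\simeq *$ for all $X$.
\end{itemize}
\end{theorem}

\begin{proof}
The first three conditions are equivalent by
Proposition~\ref{cubeladder}, Theorem~\ref{criteria}(b) and
Corollary~\ref{test}. They imply (iv), because $A\to X*A$ is a cobase
change of $X\times A\to X$.

Assume (iv), and let $\mK$ be the class of objects $X$ for which (iii)
holds. The functor $-\times A$ preserves push-outs. It also preserves
telescopes, as one checks on fibres over $A$. So $\mK$ is closed under
both. Write $X\rtimes A$ for the cofibre of $A\to X\times A$. The map
$X\times A\to X\rtimes A$ is a $P_A$-equivalence, so $X\in\mK$ if and
only if $X\to X\rtimes A$ is one. The functors $-\rtimes A$ and
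$-\wedge A$ commute with suspension. The cofibre sequence
$$Y\to Y\rtimes A\to Y\wedge A\to\Sigma Y\to(\Sigma Y)\rtimes A$$
shows that $\Sigma Y\in\mK$ as soon as $P_A(Y\wedge A)\simeq*$. For
$Y=\Sigma Y'$ we have $Y\wedge A\simeq Y'*A$. Thus $\mK$ contains all
double suspensions.

We claim that a class which contains all suspensions, and is closed
under push-outs and telescopes, contains every object $X$. We use
Ganea's construction, as in \cite{Doe}. Put $X_0=*$, let $F_n$ be the
fibre of $X_n\to X$, and let $X_{n+1}\to X$ be the induced map from
the cofibre of $F_n\to X_n$. Then $X_1=\Sigma\Omega X$. By the cube
axiom $F_{n+1}\simeq\Omega X*F_n$, which is a suspension, and
$F_n\to F_{n+1}$ is trivial. So all $X_n$ belong to the class. The
fibre of $\colim X_n\to X$ is $\colim F_n\simeq*$, so this map is an
equivalence. This proves the claim. Apply it first to the class of
those $Y$ with $\Sigma Y\in\mK$, and then to $\mK$.
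\end{proof}

\begin{example}
{\rm If fibres do not detect equivalences, both (iv)$\Rightarrow$(i)
and (i)$\Rightarrow$(ii) can fail, even under the cube and ladder
axioms.

In pointed spaces, with pointed mapping spaces, $P_{S^2}$ changes only
the component of the base point. It kills $X*S^2\simeq\Sigma^3X$. But
$S^0=\Omega K(\Z/2,1)$, and $S^0\times S^2\to S^0$ is not a
$P_{S^2}$-equivalence. So $P_{S^2}$ has no fibrewise version. (The
classical fibrewise construction localizes all components.)

In the discrete category of pointed $\Z/2$-sets, $\Omega B=*$ for all
$B$, so every localization has a fibrewise version. Let $A=S^0$, with
trivial action. Then $P_A$ collapses the fixed points. For
$X=(\Z/2)_+$ the set $P_A(X\times A)$ has five elements, whereas
$P_AX\times P_AA$ has three.}
\end{example}

\section{The cube and join axioms do not suffice}
Both of our main counterexamples come from Lie algebras. In this
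section a Lie algebra is a $\Z$-graded differential Lie algebra over
$\Q$, with differential of degree $-1$. Weak equivalences are
quasi-isomorphisms and fibrations are surjections \cite{Hin}. We write
$\LL$ for the free Lie algebra and $U$ for the enveloping algebra.

Let $C(X)=\operatorname{Sym}(X[1])$ be the Chevalley--Eilenberg
complex, so that $C(X\times Y)=C(X)\otimes C(Y)$. Its reduced part
$\bar C(X)$ is, up to a shift, the derived abelianization of $X$. In
particular it preserves homotopy push-outs.

The next result is known. Blans and Heuts prove it even for spectral
Lie algebras \cite[Corollary~4.17]{BH}. We include an elementary proof,
based on Lazard elimination.

\begin{proposition}\label{liecube}
Lie algebras satisfy the cube axiom.
\end{proposition}

\begin{proof}
For a graded Lie algebra $E$, a comparison of universal properties gives
\begin{equation}\label{lazard}
E\amalg\LL(V)\cong\LL(UE\otimes V)\rtimes E .
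\end{equation}
Filter a cell attachment $E\amalg\LL(v)$ by the number of occurrences
of $v$. By (\ref{lazard}) and the Poincar\'e--Birkhoff--Witt theorem,
its associated graded is invariant under quasi-isomorphisms of $E$. So
the model category is left proper.

Since fibres detect equivalences, it suffices to show that $\Fib$
preserves the homotopy push-out $E_3$ of any diagram
$E_1\leftarrow E_0\to E_2$ over $B$. We may assume that $E_0\to B$ is
onto and that $E_0\to E_1$ is a relative cell complex. Let $F_j$ be
the kernel of $E_j\to B$. We show that $F_0\to F_1$ is a cofibration
and that $F_3=F_1\amalg_{F_0}F_2$. This statement passes to
transfinite composites, so we may assume $E_1=E_0\amalg\LL(v)$.
Subtracting from $v$ an element of $E_0$, we may assume that $v$ maps
to zero in $B$. Then $dv\in F_0$.

Choose a graded linear section $B\to E_0$. Let $S_n\subset UE_0$ be
the image of $\operatorname{Sym}^nB$ under symmetrization, and put
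$S=\bigoplus S_n$. By Poincar\'e--Birkhoff--Witt,
$UE_0\cong UF_0\otimes S$ and $UE_2\cong UF_2\otimes S$. Two
applications of (\ref{lazard}) give
$$F_1\cong F_0\amalg\LL(S\otimes v),\qquad
F_3\cong F_2\amalg\LL(S\otimes v).$$
So the square of kernels is a push-out. Put
$G_n=F_0\amalg\LL(S_{\le n}\otimes v)$ and $G_{-1}=F_0$. We have
$dS_n\subset S_n+UF_0\cdot S_{<n}$ and $S\cdot dv\subset F_0$, whence
$d(S_n\otimes v)\subset S_n\otimes v+G_{n-1}$. Thus $G_n$ is obtained
from $G_{n-1}$ by attaching cells in two stages: first the cycles of
the induced differential on $S_n\otimes v$, then a complement. Hence
$F_0\to F_1$ is a cofibration.
\end{proof}

Lie algebras thus satisfy all hypotheses of Theorem~\ref{join}. That
theorem nevertheless does not extend to general localizations.

\begin{theorem}\label{question}
There is a map $f$ of Lie algebras such that $X*g$ is an equivalence
for every $X$ and every $L_f$-equivalence $g$, but some fibration
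admits no diagram $(*)$ for $L_f$.
\end{theorem}

\begin{proof}
Let $f$ be the inclusion $\LL(x)\to\LL(x,y,z)$, where $x,y,z$ have
degrees $0,2,3$ and
$$dx=dy=0,\qquad dz=[x,y]-y .$$
Let $\xi$ be a cycle of degree zero in a Lie algebra $Z$. The fibre of
$\map(f,Z)$ over $\xi$ has as $n$-th homotopy group the $(n+2)$-nd
homology group of the fibre of the chain map $\ad_\xi-1\colon Z\to Z$.
So $Z$ is local if and only if, for all $\xi$, the map $\ad_\xi-1$ is
injective on $H_2Z$ and bijective on $H_nZ$ for $n>2$.

In particular abelian Lie algebras are local, and so $\bar C(g)$ is a
quasi-isomorphism for every $L_f$-equivalence $g$. By the K\"unneth
formula, so is $\bar C(X\wedge g)$. Every loop object $\Omega Z$ is
equivalent to the abelian Lie algebra $Z\otimes\Q\,dt$. Hence
$\map(X\wedge g,\Omega Z)$ is an equivalence for all $Z$. This means
that $X*g\simeq\Sigma(X\wedge g)$ is an equivalence.

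Let now $E$ have zero differential and basis $x,a,c,b$, of degrees
$0,2,1,-1$. Up to antisymmetry, its only non-zero brackets are
$$[x,a]=a,\qquad [x,c]=c,\qquad [b,a]=c .$$
This is the semidirect product for an action of the abelian Lie
algebra $\langle x,b\rangle$ on $\langle a,c\rangle$. The projection
onto $B=\langle b\rangle$ has a section, and its fibre is
$F=\langle x,a,c\rangle$.

Suppose that a diagram $(*)$ exists. As $(\ad_x-1)a=0$, the class of
$a$ vanishes in $H_2(L_fF)$. Hence $c=[b,a]$ vanishes in $H_1\bar E$.
The map $\bar E\to B$ has a section, so $H_1(L_fF)\to H_1\bar E$ is
injective, and $c$ vanishes in $H_1(L_fF)$. But $F/\langle a\rangle$
is local, being concentrated in degrees $0$ and $1$, and $c$ is
non-zero there. This is a contradiction.
\end{proof}

The second counterexample rests on a functor which preserves push-outs
and products, but not fibre sequences. We build it from the Tate
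construction.

A \emph{mixed complex} is a rational chain complex $N$ with an
operator $\epsilon$ of degree $1$ such that
$\epsilon^2=0=d\epsilon+\epsilon d$. Its Tate construction $N^t$ is
the complex of Laurent series $N((u))$, where $u$ has degree $-2$,
with differential $d+u\epsilon$. This functor is exact. It preserves
acyclicity, as one sees by solving for one power of $u$ at a time. So
it preserves quasi-isomorphisms and homotopy push-outs. Moreover $N^t$
is acyclic if there is an operator $\kappa$ of degree $-1$ with
\begin{equation}\label{contraction}
d\kappa+\kappa d=0,\qquad \epsilon\kappa+\kappa\epsilon=1,
\end{equation}
for then $u^{-1}\kappa$ is a contraction.

Let $\mX$ be the category of Lie algebras $X$ with the following
additional structure:
\begin{itemize}
\item a grading $X=\bigoplus_{m\ge0}X^m$ by \emph{level}, and a
grading of the subalgebra $X^0$ by \emph{weights} $w\ge1$, both
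additive under the bracket;
\item a derivation $\epsilon$ of $X$ of degree $1$, and a derivation
$h$ of $X^0$ of degree $-1$. Both have square zero and anticommute
with $d$, and $\epsilon h+h\epsilon$ is multiplication by $w$ in
weight $w$.
\end{itemize}
The operators $d,\epsilon,h$ preserve level and weight. These objects
are the algebras over a coloured operad in rational chain complexes,
so $\mX$ is a pointed combinatorial model category \cite{Hin}.

Gradings and derivations extend uniquely to colimits of Lie algebras.
So the forgetful functor to Lie algebras preserves colimits, as well
as finite limits. It creates weak equivalences and fibrations, and
takes generating cofibrations to cofibrations. It therefore preserves
and detects homotopy push-outs and pull-backs. Thus the cube axiom
holds in $\mX$, and fibres detect equivalences.

The derivations act on Chevalley--Eilenberg complexes, with the same
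relations. The level one part $C^1(X)$ of $C(X)$ is thus a mixed
complex, and we put
$$TX=C^1(X)^t .$$
We regard $T$ as a functor to the derived $\infty$-category $D(\Q)$.

\begin{lemma}\label{T}
The functor $T$ is accessible, and preserves the zero object,
push-outs and finite products. There is a fibration
${\mathfrak f}\to{\mathfrak e}\to{\mathfrak b}$ in $\mX$ with
$T{\mathfrak e}\simeq0\simeq T{\mathfrak b}$ and
$T{\mathfrak f}\not\simeq0$.
\end{lemma}

\begin{proof}
The complex $C^1$ is a natural summand of $\bar C$. It preserves the
zero object, homotopy push-outs and filtered colimits. The Tate
construction preserves the first two, and $\aleph_1$-filtered
colimits. Next, the surjection $C^1(X\times Y)\to C^1(X)\oplus C^1(Y)$
has kernel
$$\big(C^1(X)\otimes\bar C(Y^0)\big)\oplus
\big(\bar C(X^0)\otimes C^1(Y)\big).$$
The complexes $\bar C(X^0)$ and $\bar C(Y^0)$ have positive weights,
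so $h/w$ is defined on them. The operator
$\kappa=(1\otimes h/w)\oplus(h/w\otimes1)$ satisfies
(\ref{contraction}). Hence $T$ preserves finite products.

Let ${\mathfrak b}$ be abelian, of level $0$ and weight $1$, with
basis $x,y$ in degrees $0,1$. Put $d=0$, $\epsilon x=y$ and $hy=x$.
Let ${\mathfrak f}=\Q z$, with $z$ of degree $0$ and level $1$, and
$dz=\epsilon z=0$. Let ${\mathfrak e}$ be the semidirect product
defined by $[x,z]=z$ and $[y,z]=0$. Then $\epsilon$ is a derivation of
${\mathfrak e}$, so ${\mathfrak e}\in\mX$.

We have $C^1({\mathfrak b})=0$, and $T{\mathfrak f}$ is a shift of
$\Q((u))$. The complex $C^1({\mathfrak e})$ is a shift of the
Chevalley--Eilenberg complex of ${\mathfrak b}$ with coefficients in
$\Q z$. The element $x$ acts on this complex as the identity, and its
action is null-homotopic by Cartan's formula. So $C^1({\mathfrak e})$
is acyclic and $T{\mathfrak e}\simeq0$.
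\end{proof}

\begin{theorem}\label{tate}
There is a pointed, left proper, cellular model category in which the
cube axiom holds and fibres detect equivalences, and an object $A$
with the following properties. The nullification $P_A$ preserves
finite products, hence satisfies the join axiom, but some fibration
admits no diagram $(*)$ for $P_A$.
\end{theorem}

\begin{proof}
Let $\M$ be the $\infty$-category of triples $(X,N,\phi)$, with
$X\in\mX$, $N\in D(\Q)$ and $\phi\colon TX\to N$. It is pointed, and
it is accessible because $T$ is \cite[5.4.6.6]{HTT}. Limits are
computed separately on $X$ and $N$. The colimit of a diagram
$(X_j,N_j,\phi_j)$ has components
$$\colim X_j\qquad\text{and}\qquad
T(\colim X_j)\amalg_{\colim TX_j}\colim N_j .$$
So $\M$ is presentable, and has a model of the required kind. Since
$T$ preserves push-outs, these too are computed separately on $X$ and
$N$. Therefore $\M$ inherits the cube axiom from $\mX$ and $D(\Q)$,
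and fibres detect equivalences.

Let $A_0\in\mX$ be free on one cycle in each degree, for each positive
level and for each weight in level zero. Put $A=(A_0,TA_0,\mathrm{id})$.
Then $\map(A,(X,N,\phi))\simeq\map(A_0,X)$, which is contractible if
and only if $X\simeq0$. A map from $(X,N,\phi)$ to $(0,N',0)$ is a map
$\operatorname{Cone}(\phi)\to N'$. Hence
$$P_A(X,N,\phi)\simeq(0,\operatorname{Cone}(\phi),0).$$
This functor preserves finite products because $T$ does. The join
axiom follows, since $A\to Y*A$ is a cobase change of
$Y\times A\to Y$.

Consider the fibration $F\to E\to B$ given by
$({\mathfrak f},0,0)\to({\mathfrak e},0,0)\to({\mathfrak b},0,0)$.
By Lemma~\ref{T}, $P_AE\simeq*$ and $P_AF\not\simeq*$. Suppose that a
diagram $(*)$ exists, and write $\bar E=(\bar X,\bar N,\bar\phi)$. Its
fibre over $B$ is $A$-null, so $\bar X\to{\mathfrak b}$ has trivial
fibre and is an equivalence. Thus $T\bar X\simeq0$, and the inclusion
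$(0,\bar N,0)\to\bar E$ of the fibre is a $P_A$-equivalence. So
$F\to\bar E$ is a $P_A$-equivalence. It factors through $E$, which
forces $P_AF\simeq*$. This is a contradiction.
\end{proof}

In particular the cube axiom implies neither the realization axiom nor
the ladder axiom. The proof of \cite[Theorem~3.3]{CS03} uses the
latter when it takes the fibre of a telescope.

\section{Algebras over an operad}
Let $k$ be a field of characteristic zero, and $\mO$ a differential
graded operad with $\mO(0)=0$ and $\mO(1)=k$. We work with $\Z$-graded
$\mO$-algebras. Quillen homology is the homology of the derived
indecomposables, and an algebra is \emph{acyclic} if its Quillen
homology vanishes. The plus-construction $X\to X^+$ of \cite{CRS} is
the nullification with respect to an acyclic algebra which kills all
acyclic algebras.

\begin{theorem}\label{operads}
A localization of $\mO$-algebras admits a fibrewise version if and
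only if it preserves finite products. If $A$ is acyclic, $P_A$ admits
a fibrewise version if and only if $X\times(Y\vee A)\to X\times Y$ is
an isomorphism on Quillen homology for all $X$ and $Y$.
\end{theorem}

\begin{proof}
The first claim follows from Theorem~\ref{criteria}(b) and
Example~\ref{examples}. Let $A$ be acyclic. Algebras with trivial
operations are $A$-null, so $P_A$-equivalences are Quillen homology
isomorphisms. The condition is therefore necessary.

Conversely, assume it, and let $Q$ be the cofibre of
$A\to X\times(Y\vee A)$. The natural map $q\colon Q\to X\times Y$ is
a Quillen homology isomorphism. By Corollary~\ref{test} it suffices to
show that $q$ is an equivalence. Both sides commute with realizations
in $X$ and in $Y$, so we may assume that $X$ and $Y$ are free.

Give their generators weight $1$, and give $A$ weight $0$. Then $q$ is
a map of weight graded algebras which are equivalent to zero in weight
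$0$. They have cofibrant models generated in positive weights. In each
weight such a model has a finite filtration by word length, whose
quotients are the parts of that weight in
$\mO(n)\otimes_{\Sigma_n}V^{\otimes n}$, where $V$ is the complex of
indecomposables. So $q$ is a quasi-isomorphism.
\end{proof}

\begin{corollary}
For Lie, associative and commutative algebras, the plus-construction
admits a fibrewise version, and the fibre of $X\to X^+$ is acyclic.
\end{corollary}

\begin{proof}
It suffices to check that $X\times-$ preserves Quillen homology
isomorphisms. For Lie algebras this is the K\"unneth formula. For
associative algebras Quillen homology is computed by the reduced bar
complex. That of $X\times Y$ is the direct sum of the alternating
tensor products of those of $X$ and $Y$, which gives the result. The
bar complex of a commutative algebra is the symmetric algebra on its
shifted Harrison complex, which computes Quillen homology
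\cite[Chapter~4]{Lod}. So a map of commutative algebras is a Quillen
homology isomorphism if and only if it is one as a map of associative
algebras.

For the last claim we argue as in \cite[Corollary~3.4]{CS03}. Apply
the fibrewise version to $F\to X\to X^+$. The new total space
$\bar X$ is null, because its fibre and its base are. Hence
$\bar X\simeq X^+$ and $F^+\simeq*$.
\end{proof}

\begin{example}\label{magma}
{\rm Let $\mO$ be the free operad on one binary operation. The product
$X\otimes X\to X$ of a quasi-free algebra is injective, with cokernel
the indecomposables. So the Quillen homology of any algebra is the
homology of the cone of its product. The field $k$ is therefore
acyclic, while $k\times k$ has two-dimensional Quillen homology in
degree one. Thus the plus-construction does not preserve products, and
has no fibrewise version.

The cube axiom fails as well. The Quillen homology of $X\times Y$ has
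a shift of $H_*(X\otimes Y)$ as a natural summand. This does not take
coproducts of free algebras $Y$ to direct sums, so $X\times-$ does not
preserve push-outs. Hence Theorem~4.1 and Proposition~4.2 of
\cite{CS03} do not hold for all operads.}
\end{example}

\end{document}
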